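\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}

\title{Prime mixers and a complete invariant for templates bounded by a genus--1 torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linking matrix of a template bounded by a genus--1 torus changes with the Poincaré section.
Rosalie's elementary mixer was designed to remove this dependence.
We show that it does so up to five strips and fails with six, and we solve the problem for any number of strips.
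Every mixer is a concatenation of prime mixers in exactly one way, up to torsions.
Two templates are related by a conjugacy of their symbolic dynamics that preserves linking numbers if and only if their mixers have the form $A\oplus B$ and $B\oplus A$.
Consequently, a template with $n$ strips has at most $2\log_2 n$ linking matrices, and the cyclic word of its prime factors describes its mechanism independently of the section.
We also show that the published list of mechanisms is incomplete from seven strips on, and that its generating algorithm reaches an exponentially small fraction of them.
\end{abstract}

\section{Introduction}

Birman and Williams \cite{BW} showed that the periodic orbits of a three-dimensional hyperbolic flow can be projected onto a branched surface, the template, without changing their knots and links.
Templates were then encoded by integer matrices \cite{Mindlin,MT} and became the main tool for the topological characterisation of chaotic attractors \cite{Gilmore}.
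In this method, a matrix is accepted when it reproduces the linking numbers of the periodic orbits.
One would therefore like to know which matrices give the same linking numbers.

Several relations between linking matrices are known.
Romanazzi, Lefranc and Gilmore \cite{RLG} showed that changing the embedding of a genus--1 attractor affects only its parity, global torsion and knot type.
Rosalie and Letellier \cite{RL} found four matrices for the Malasoma attractor by moving the Poincaré section.
They related them by symmetries and by the concatenation of mixers (see also \cite{GR}).
Rosalie \cite{R} then defined a \emph{chaotic mechanism} as a class of matrices up to global torsion and two symmetries, and represented it by an \emph{elementary mixer}.
He generated lists of elementary mixers, and left open the choice of a unique representative with nine strips or more.
The recent templex taxonomy \cite{Mosto} avoids Poincaré sections, but is based on homology and directed graphs rather than linking numbers.

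The closest general result concerns surface diffeomorphisms.
Bonatti and Langevin \cite{BL} describe a basic set by the geometric type of a Markov partition.
Béguin \cite{Beguin} gives an algorithm deciding whether two types define conjugate maps on invariant neighbourhoods of their basic sets.
For mixers, we obtain a normal form in place of a decision procedure.
Our hypothesis is also weaker, since no homeomorphism between neighbourhoods is assumed.

In this article, we first give two matrices of one template that have different elementary mixers.
We then prove that mixers factor uniquely into primes (Theorem~\ref{th:prime}).
The main result, Theorem~\ref{th:main}, states that the only way to recode a template while keeping its linking numbers leads to a cyclic permutation of its factors.
It yields all the linking matrices of a template, and a complete invariant for its mechanism (Theorem~\ref{th:word}).
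Finally, we correct the tables of mechanisms.
As in \cite{R}, the objects classified are templates without tearing, in which all itineraries are allowed.

\section{The Malasoma template and a template with six strips}
\label{sec:example}

We use the notation of \cite{R}.
The matrix $M+k$ is obtained by adding $k$ to each entry, and $M^p$ by numbering the strips backwards.
The mirror image $\overline M$ has entries $-M_{ii}$ on the diagonal and $-M_{ij}-1$ elsewhere.
A \emph{mechanism} is a class of mixers under these three operations.
Concatenation is written $\oplus$ and is recalled in Section~\ref{sec:algebra}. Let
\[
a=\left[\begin{matrix}0&0\\0&1\end{matrix}\right\rrbracket,\qquad
b=\left[\begin{matrix}0&0&0\\0&1&0\\0&0&0\end{matrix}\right\rrbracket,\qquad
L=\left[\begin{matrix}1&0&0&0\\0&0&-1&-1\\0&-1&-1&-1\\0&-1&-1&0\end{matrix}\right\rrbracket .
\]
The four matrices of the Malasoma attractor are $L$, $L^p$, $\overline L$ and $\overline L^{\,p}$ \cite{RL}.
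Here $L=a^p\oplus(a-1)$.
Moving the section past the first factor gives $(a-1)\oplus a^p$.
This equals $\overline L$ because the two factors happen to be mirror images.

Now take a template in which the mixers $a$ and $b$ follow each other.
Depending on the position of the section, its matrix is
\begin{equation}\label{eq:six}
a\oplus b=\left[\begin{matrix}
0&0&0&0&0&0\\0&1&0&0&1&1\\0&0&0&0&1&1\\0&0&0&1&1&1\\0&1&1&1&2&1\\0&1&1&1&1&1
\end{matrix}\right\rrbracket
\quad\text{or}\quad
b\oplus a=\left[\begin{matrix}
0&0&0&0&0&0\\0&1&1&1&1&1\\0&1&2&1&1&1\\0&1&1&1&0&0\\0&1&1&0&0&0\\0&1&1&0&0&1
\end{matrix}\right\rrbracket .
\end{equation}
The three operations translate, reverse or negate the diagonal, so they preserve the number of its monotone runs.
This number is four for $a\oplus b$ and three for $b\oplus a$.
The same template thus has two different elementary mixers.

\section{Templates of chaotic attractors}

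\subsection{Mixers and linking matrices}

After one turn of the flow, the branch line has become a simple arc.
This arc crosses a rectangle horizontally $n$ times, and its $i$-th crossing is strip $i$.
The strip lies at height $\ell_i$ and has turned through the angle $\pi\tau_i$.
Fold $i$ joins strips $i$ and $i+1$, and the folds lie alternately on the two sides of the rectangle.

\begin{definition}
A \emph{mixer} $M$ of size $|M|=n\ge1$ consists of a permutation $\ell$ of $\{1,\dots,n\}$ and integers $\tau_1,\dots,\tau_n$, with signs $\varepsilon_i=(-1)^{\tau_i}$, such that:
\begin{itemize}
\item[(M1)] if $i\ne j$ have the same parity, the pairs $\{\ell_i,\ell_{i+1}\}$ and $\{\ell_j,\ell_{j+1}\}$ do not interlace;
\item[(M2)] $\tau_{i+1}-\tau_i=\varepsilon_i\sgn(\ell_{i+1}-\ell_i)$ for $i<n$.
\end{itemize}
It is \emph{normalised} if $\tau_1=0$.
\end{definition}

Condition (M1) says that folds on the same side do not cross.
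It is the planarity check of \cite{Olszewski}, and also Koehler's criterion for $\ell$ to be a \emph{folding} of a strip of stamps \cite{Koehler}.
Similar permutations describe planar embeddings of chainable continua \cite{ABC}.
Condition (M2) says that a fold turns the arc by $\pm\pi$.
A mixer is therefore determined by a folding $\ell$ and an arbitrary integer $\tau_1$.

The direction of the chord from a point of the arc to a later point has a continuous determination that extends the angle of the tangent.
For $i<j$, its value between the midpoints of strips $i$ and $j$ is $\pi(M_{ij}+\frac12)$.
Here $M_{ij}=M_{ji}$ is the number of permutations of the two strips in the convention of \cite{MT}, and $M_{ii}=\tau_i$.
Following the chord along the folds gives $M_{i,i+1}=\min(\tau_i,\tau_{i+1})$ and, for $j>i$,
\[
M_{i,j+1}-M_{ij}=
\begin{cases}
\tau_{j+1}-\tau_j&\text{if $\ell_i$ lies between $\ell_j$ and $\ell_{j+1}$,}\\
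0&\text{otherwise.}
\end{cases}
\]
Conversely, for $i<j$ we have $\ell_i<\ell_j$ exactly when $M_{ij}$ is even.
We can thus identify a mixer with its linking matrix.

\subsection{Orbits and linking numbers}

Let $n\ge2$.
Thickening the arc gives a horseshoe map $F_M$ of a disc, whose suspension projects onto the template.
Its invariant set is the full shift $\Sigma=\{1,\dots,n\}^{\mathbb Z}$, with shift map $\sigma$.
We write $x=(x^-,x^+)$, with \emph{past} $x^-=x_{-1}x_{-2}\cdots$ and \emph{future} $x^+=x_0x_1\cdots$.

Futures are ordered horizontally and pasts vertically.
If two futures first differ at index $k$, and two pasts first differ at index $-k'$, put
\begin{align*}
s(x,y)&=\varepsilon_{x_0}\cdots\varepsilon_{x_{k-1}}\sgn(y_k-x_k),\\
v(x,y)&=\varepsilon_{x_{-1}}\cdots\varepsilon_{x_{-k'+1}}\sgn(\ell_{y_{-k'}}-\ell_{x_{-k'}}).
\end{align*}
Then $s=1$ when $y$ is to the right of $x$, and $v=1$ when $y$ is above $x$.
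We also apply $s$ to futures and $v$ to pasts, with value $0$ for equal arguments.
In both orders, cylinders are intervals and strict inequality is an open condition.
If $x_0=y_0$, applying $\sigma$ multiplies both $s$ and $v$ by $\varepsilon_{x_0}$.

Project the flow along the vertical direction.
The strands starting at $x$ and $y$ cross whenever the chord joining them is vertical.
If $x_0=y_0$, this chord turns with the strip.
Otherwise it ends within $\pi/2$ of the angle $\pi(M_{x_0y_0}+\frac12)$, on a side given by its quadrant.
Hence, when $(\sigma x)^+\ne(\sigma y)^+$, the signed number of crossings during one turn is
\begin{equation}\label{eq:cr}
\cro(x,y)=
\begin{cases}
\tau_{x_0}&\text{if }x_0=y_0,\\
M_{x_0y_0}+\frac12-\frac12\,v(\sigma x,\sigma y)\,s(\sigma x,\sigma y)&\text{if }x_0\ne y_0.
\end{cases}
\end{equation}
In the second case $v(\sigma x,\sigma y)=\sgn(\ell_{y_0}-\ell_{x_0})$, so $\cro(x,y)$ depends only on the two futures.
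Distinct periodic orbits have the linking number
\[
\lk_M(O,O')=\frac12\sum_{x\in O,\ y\in O'}\cro(x,y).
\]

\begin{definition}\label{def:equiv}
Two mixers of size at least two are \emph{equivalent}, $M\sim M'$, if there is a homeomorphism $h\colon\Sigma\to\Sigma'$ commuting with the shifts such that $\lk_{M'}(hO,hO')=\lk_M(O,O')$ for all distinct periodic orbits $O,O'$.
\end{definition}

This covers every change of global Poincaré section in the bounding torus.
Indeed, lift the flow to the infinite cyclic cover of the solid torus.
Each lifted orbit meets a lifted section once, so both return maps are conjugate to the deck transformation acting on the space of orbits.
The linking numbers do not depend on the section.
Definition~\ref{def:equiv} is a priori much more permissive, since $h$ may be any recoding of the symbols.

\section{Algebraic relations between linking matrices}
\label{sec:algebra}

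\subsection{Concatenation, torsions and symmetries}

A \emph{pile} is a finite set with a horizontal order, a vertical order and a sign $\varepsilon=\pm1$ on each element.
The strips of a mixer form a pile, ordered by their numbers and by their heights.
Two mixers have the same pile exactly when they differ by an even global torsion.
Any subset of a pile is a pile.
A \emph{window} is a subset that is a horizontal interval.
A window of a mixer is again a mixer.

The \emph{concatenation} $A\oplus B$ of two piles consists of the pairs $(i,j)\in A\times B$, with sign $\varepsilon_i\varepsilon_j$.
\begin{itemize}
\item Horizontally, pairs are compared by $i$ and then by $j$, the order on $j$ being reversed if $\varepsilon_i=-1$.
\item Vertically, pairs are compared by $j$ and then by $i$, the order on $i$ being reversed if $\varepsilon_j=-1$.
\end{itemize}
For mixers, the torsion of $(i,j)$ is the sum of the torsions of $i$ and $j$.
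This rule describes the map $F_B\circ F_A$, and is the concatenation of \cite{RL,GR}.
It is associative. We write $M^j$ for the concatenation of $j$ copies of $M$.

Let $t^k$ be the mixer with one strip and torsion $k$.
Then $t^2$ commutes with every mixer, and
\begin{equation}\label{eq:rules}
M\oplus t^k=M+k,\qquad t^{-1}\oplus M\oplus t=M^p,\qquad \overline{A\oplus B}=\overline A\oplus\overline B .
\end{equation}
The heights of $M+1$ and of $\overline M$ are $n+1-\ell_i$, and those of $M^p$ are $n+1-\ell_{n+1-i}$.

The first $|B|$ strips of $A\oplus B$ form the mixer $t^{k}\oplus B$, where $k$ is the first torsion of $A$.
Hence left factors can be cancelled: $A\oplus B=A\oplus B'$ implies $B=B'$.

\subsection{Prime mixers}

For positive integers, write $k\approx_d k'$ if $k\equiv k'$ or $k+k'\equiv1\pmod{2d}$.

\begin{lemma}\label{lem:test}
Let $d$ divide $|M|$.
Then $M=E\oplus D$ with $|D|=d$ if and only if each class of strips for $\approx_d$ is a vertical interval.
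In that case there is exactly one such factorisation with $E$ normalised.
\end{lemma}

\begin{proof}
Suppose that $M=E\oplus D$.
The signs of $E$ alternate, so the classes are the sets $\{(i,j):i\in E\}$, which are vertical intervals.
If $E$ is normalised, then $D$ consists of the first $d$ strips of $M$, and the heights of $E$ can be read in any class.
This gives uniqueness.

Conversely, let $D$ consist of the first $d$ strips, and let $K_j$ be the class of strip $j\le d$.
The intervals $K_j$ are stacked like the strips of $D$.
Cut $M$ into blocks of $d$ consecutive strips, and call $(i,j)$ the strip of block $i$ that lies in $K_j$.

The folds joining $K_j$ to $K_{j+1}$ all have the parity of $j$, so they are nested by (M1).
Thus the vertical order of the indices $i$ in $K_{j+1}$ is the reverse of their order in $K_j$.
Since the signs of $D$ alternate, there is a single order $\ell^E$ that holds in $K_j$ when $\varepsilon_j=1$ and is reversed when $\varepsilon_j=-1$.

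The fold between blocks $i$ and $i+1$ has number $id$.
It lies within $K_d$ for odd $i$ and within $K_1$ for even $i$.
Hence (M1) for $M$ implies (M1) for $\ell^E$.
Let $E$ be the normalised mixer with these heights.
Then $E\oplus D$ and $M$ have the same heights and the same first torsion, so they are equal.
\end{proof}

The next lemma is the analogue for mixers of Levi's lemma on words \cite{Lothaire}.

\begin{lemma}\label{lem:levi}
If $A\oplus B=C\oplus D$ and $|A|\le|C|$, there is a mixer $E$ such that $C=A\oplus E$ and $B=E\oplus D$.
\end{lemma}

\begin{proof}
By moving torsions from $A$ to $B$ and from $C$ to $D$, we may assume that $A$ and $C$ are normalised.
Put $m=|B|$ and $d=|D|$.
We first show that $d$ divides $m$.
This is clear if $|A|=1$, so let $|A|\ge2$.

The lowest class for $\approx_m$ consists of the $|A|$ lowest strips.
The lowest class for $\approx_d$ consists of the $|C|$ lowest strips, so it contains the former class.
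The former contains $k$ and $2m+1-k$ for some $k\le m$.
Thus $2m+1-k\equiv k$ or $2m+1\equiv1\pmod{2d}$.
The first congruence is impossible by parity, and the second says that $d$ divides $m$.

Now $B$ consists of the first $m$ strips, so its classes for $\approx_d$ are vertical intervals of $B$.
Lemma~\ref{lem:test} gives $B=E\oplus D'$ with $E$ normalised and $|D'|=d$.
Then $(A\oplus E)\oplus D'=C\oplus D$, and uniqueness in Lemma~\ref{lem:test} gives $A\oplus E=C$ and $D'=D$.
\end{proof}

\begin{definition}
A mixer of size at least two is \emph{prime} if it is not the concatenation of two mixers of size at least two.
\end{definition}

\begin{theorem}\label{th:prime}
Every mixer can be written in exactly one way as
\begin{equation}\label{eq:factor}
M=P_1\oplus\dots\oplus P_r\oplus t^k ,
\end{equation}
where $P_1,\dots,P_r$ are normalised primes and $k\in\mathbb Z$.
\end{theorem}

\begin{proof}
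We use induction on $|M|$, the case $|M|=1$ being trivial.
Write $M=P\oplus B$ with $|P|\ge2$ as small as possible.
Then $P$ is prime, and we normalise it by moving a torsion into $B$.
Factoring $B$ proves existence.

Suppose that $P\oplus B=Q\oplus D$, with $P$ and $Q$ normalised primes and $|P|\le|Q|$.
Lemma~\ref{lem:levi} gives $Q=P\oplus E$.
As $Q$ is prime, $E$ is a torsion, and as both primes are normalised, $E=t^0$.
Hence $P=Q$ and $B=D$, which proves uniqueness.
\end{proof}

The factors are found by applying the test of Lemma~\ref{lem:test} to the divisors of $|M|$.
This factorisation differs from Belousov's factorisation of meanders \cite{Belousov}, which is based on inserting one meander into another.

\section{Linking matrices of one template}

\begin{theorem}\label{th:main}
Two mixers $M$ and $M'$ of size at least two are equivalent if and only if
\[
M=A\oplus B\qquad\text{and}\qquad M'=B\oplus A
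\]
for some mixers $A$ and $B$, possibly of size one.
\end{theorem}

The exchange of two factors is the familiar move from Williams's classification of subshifts of finite type \cite{LM}.
For subshifts, long chains of such moves through other matrices are needed.
Here the linking numbers force a single move to suffice.

The proof has three steps.
We show that linking numbers count the visits of an orbit to a rectangle.
We deduce that an equivalence is locally monotone.
We then turn this local property into an identity between mixers.

\subsection{Linking numbers count points in rectangles}

The following identity is a symbolic counterpart of Fried's pair of pants \cite{Fried}.
Marty \cite[Sec.~5]{Marty} uses that surface to compute linking numbers for Anosov flows.

Fix a symbol $\omega$.
A sequence is \emph{$\omega$-finite} if all but finitely many of its terms equal $\omega$.
If $x$ is $\omega$-finite and not constant, let $O_N(x)$ be the periodic orbit obtained by repeating $x_{-N}\cdots x_{N-1}$.
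Its least period is $2N$ when $N$ is large.

\begin{lemma}\label{lem:count}
Let $x^{\alpha\beta}=(p_\alpha,u_\beta)$, for $\alpha,\beta\in\{1,2\}$, be $\omega$-finite and not constant.
Let $R$ be the set of sequences whose past is strictly between $p_1$ and $p_2$ and whose future is strictly between $u_1$ and $u_2$.
For each periodic orbit $O$ of least period at least two, and all sufficiently large $N$,
\[
\sum_{\alpha,\beta}(-1)^{\alpha+\beta}\lk_M\big(O_N(x^{\alpha\beta}),O\big)
=-\,v(p_1,p_2)\,s(u_1,u_2)\,\#(O\cap R).
\]
\end{lemma}

\begin{proof}
Put $g(z)=\sum_{y\in O}\cro(z,y)$.
By \eqref{eq:cr}, this function depends only on $z^+$.
It is defined and locally constant wherever $(\sigma z)^+$ is not the future of a point of $O$.
The shifts of the four sequences, together with the constant sequence $\omega^\infty$, form a compact subset of this domain.
Hence, for large $N$,
\[
2\lk_M\big(O_N(x^{\alpha\beta}),O\big)=\sum_{k=-N}^{N-1}g(\sigma^kx^{\alpha\beta}).
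\]
The terms with $k\ge0$ cancel in the alternating sum, since they do not depend on $\alpha$.

Fix $\alpha$, and put $z=x^{\alpha1}$ and $z'=x^{\alpha2}$.
These sequences have the same past.
Since $O$ is invariant, it remains to add, over $y\in O$ and $1\le k\le N$, the differences
\[
\Delta_k=\cro(\sigma^{-k}z,\sigma^{-k}y)-\cro(\sigma^{-k}z',\sigma^{-k}y).
\]
If $y_{-k}=z_{-k}$, then $\Delta_k=0$. Otherwise \eqref{eq:cr} gives
\[
\Delta_k=-\tfrac12\,v(\sigma^{1-k}z,\sigma^{1-k}y)\,
\big[s(\sigma^{1-k}z,\sigma^{1-k}y)-s(\sigma^{1-k}z',\sigma^{1-k}y)\big].
\]
The bracket vanishes if $y$ and $z$ differ at an index strictly between $-k$ and $0$.
So the only contribution comes from the first index $-k$ at which the pasts differ.
This index exists because $y$ is periodic and not constant.
For this $k$, applying $\sigma^{k-1}$ multiplies $v$ and the bracket by the same sign. Therefore
\[
\sum_k\Delta_k=-\tfrac12\,v(p_\alpha,y^-)\,\big[s(u_1,y^+)-s(u_2,y^+)\big].
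\]
Subtracting the value for $\alpha=2$ from the value for $\alpha=1$ gives
\[
-\tfrac12\,\big[v(p_1,y^-)-v(p_2,y^-)\big]\,\big[s(u_1,y^+)-s(u_2,y^+)\big].
\]
This equals $-2v(p_1,p_2)s(u_1,u_2)$ if $y\in R$, and zero otherwise.
Sum over $y\in O$ and divide by two.
\end{proof}

\subsection{An equivalence is locally monotone}

\begin{lemma}\label{lem:mono}
Let $h$ be an equivalence from $M$ to $M'$.
There is a cylinder $C=C^-\times C^+$ on which $h(p,u)=(G(p),H(u))$, where $G$ and $H$ are both strictly increasing or both strictly decreasing.
\end{lemma}

\begin{proof}
By the Curtis--Hedlund--Lyndon theorem \cite{LM}, there is $\rho\ge1$ such that $(hx)_i$ is a fixed function of $x_{i-\rho}\cdots x_{i+\rho}$.
Define $C$ by fixing $x_{-\rho}\cdots x_\rho$ to be a word containing two different symbols.
On $C$ we have $h=G\times H$, with $G$ and $H$ continuous and injective.

Take four $1$-finite points $(p_\alpha,u_\beta)$ of $C$.
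Their images $(Gp_\alpha,Hu_\beta)$ are $\omega$-finite and not constant, where $h(1^\infty)=\omega^\infty$.
Moreover $h(O_N(x))=O_N(hx)$ for each of the four points when $N$ is large.
Apply Lemma~\ref{lem:count} to both mixers.
For every periodic orbit $O$ of least period at least two, we get
\begin{multline}\label{eq:star}
v(p_1,p_2)\,s(u_1,u_2)\,\#(O\cap R)\\
=v'(Gp_1,Gp_2)\,s'(Hu_1,Hu_2)\,\#(hO\cap R'),
\end{multline}
where $R'$ is the open rectangle with corners $(Gp_\alpha,Hu_\beta)$.

Let $u_1,u_2\in C^+$ be $1$-finite.
Let $y\in C$ be periodic, with least period $q\ge3$ and with $y^+$ strictly between $u_1$ and $u_2$.
We claim that $H(y^+)$ is strictly between $Hu_1$ and $Hu_2$.

The minimum and maximum of a cylinder of pasts are eventually periodic with period at most two.
So $y^-$ is not an end of any cylinder.
We can therefore choose $1$-finite pasts $p_1,p_2$, one on each side of $y^-$, that share its first $q+\rho$ symbols.
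Then $y\in R$.
By \eqref{eq:star}, applied to the orbit $O$ of $y$, some point $y'\in hO$ lies in $R'$.

The pasts $Gp_1$, $Gp_2$ and $(hy)^-$ share their first $q$ symbols.
Since cylinders are intervals, the past of $y'$ has these symbols too.
Both $y'$ and $hy$ have period $q$, so $y'=hy$.
Thus $hy\in R'$, which proves the claim.

The $1$-finite futures are dense in $C^+$, and so are the futures of periodic points of $C$ with least period at least three.
By continuity, $H$ preserves betweenness on $C^+$.
Being injective, it is strictly monotone.
The same argument, with pasts and futures exchanged, applies to $G$.
Finally, the signs in \eqref{eq:star} must agree when $O\cap R$ is not empty, so $G$ and $H$ have the same direction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Sufficiency.}
The maps $F_B\circ F_A$ and $F_A\circ F_B$ are return maps of one flow, taken before and after the passage through $A$.
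The corresponding conjugacy sends the sequence $(i_k,j_k)_{k}$ to $(j_k,i_{k+1})_{k}$.
It sends each link of periodic orbits to the same closed braid, cut at another level.
In particular, it preserves linking numbers.

\medskip
\emph{Necessity.}
Let $h$ be an equivalence, and let $C$ be given by Lemma~\ref{lem:mono}.
The open set $h(C)$ contains a cylinder
\[
U=\{x'\in\Sigma':x'_{-k}\cdots x'_{-1}=w^-,\ x'_0\cdots x'_{k-1}=w^+\}.
\]
Since $G$ and $H$ are monotone, $V=h^{-1}(U)$ is a product of two clopen intervals.
So there are sets $X,Y$ of words of some length $m$ such that
\[
V=\{x\in\Sigma:x_{-m}\cdots x_{-1}\in Y,\ x_0\cdots x_{m-1}\in X\}.
\]
Words of length $m$ are the strips of $M^m$.
Thus $X$ and $Y$ are piles, and $X$ is a window of $M^m$.

Let $j>2\max(k,m)$.
Repeating a word of length $j$ identifies the pile of $M^j$ with $\Fix(\sigma^j)$, ordered by futures and by pasts.
The sign of a fixed point is $+1$ or $-1$ according as $\sigma^j$ preserves or reverses the order of nearby futures.
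With these identifications,
\begin{align*}
\Fix(\sigma^j)\cap V&=X\oplus M^{j-2m}\oplus Y,\\
\Fix(\sigma^j)\cap U&=\{w^+\}\oplus M'^{\,j-2k}\oplus\{w^-\}.
\end{align*}
The map $h$ is a bijection between these piles.
By Lemma~\ref{lem:mono}, it preserves both orders or reverses both.
It also preserves signs, because it commutes with $\sigma^j$ and is monotone on futures in the open set $V$.

Reversing both orders amounts to conjugating by $t$, and $\{w^\pm\}$ are piles of torsions.
We may therefore absorb into $X$ and $Y$ torsions that do not depend on $j$, and obtain the equality of piles
\begin{equation}\label{eq:power}
M'^{\,j-2k}=X\oplus M^{j-2m}\oplus Y .
\end{equation}
The pile $X$ is that of a mixer, since it comes from a window.
The first $|Y|$ elements on the right form $Y$ or $t\oplus Y$.
They are a window of the mixer on the left, so $Y$ is also the pile of a mixer.
Choose mixers with these piles, and still call them $X$ and $Y$.
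Then \eqref{eq:power} holds for mixers up to an even torsion.

Compare \eqref{eq:power} for $j$ and $j+1$.
For some integer $q$, the mixer $M''=M'\oplus t^{2q}$ satisfies
\[
X\oplus M^{j-2m}\oplus M\oplus Y=X\oplus M^{j-2m}\oplus Y\oplus M''.
\]
Cancelling on the left gives
\begin{equation}\label{eq:conj}
M\oplus Y=Y\oplus M''.
\end{equation}
If $|Y|\ge|M|$, Lemma~\ref{lem:levi} gives $Y=M\oplus E=E\oplus M''$.
Then $E$ is a smaller solution of \eqref{eq:conj}.
We may thus assume that $|Y|<|M|$, and Lemma~\ref{lem:levi} now gives
\[
M=Y\oplus E,\qquad M''=E\oplus Y .
\]

It remains to show that $q=0$.
We have $M\sim M''$ by sufficiency, and $M\sim M'$ by hypothesis.
Hence the sum of the linking numbers over all pairs of fixed points is the same for $M'$ and $M''$.
By \eqref{eq:cr}, passing from $M'$ to $M''$ adds $q$ to each term of this nonempty sum.
Therefore $q=0$. \qed

\medskip
In particular, if some conjugacy preserves the linking numbers, then some conjugacy preserves the isotopy types of all links of periodic orbits.

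\begin{corollary}\label{cor:all}
Let $M$ have size $n\ge2$ and factorisation \eqref{eq:factor}.
The mixers equivalent to $M$ are exactly
\[
R_i=P_{i+1}\oplus\dots\oplus P_r\oplus t^k\oplus P_1\oplus\dots\oplus P_i
\quad\text{and}\quad R_i^{\,p},\qquad 0\le i<r .
\]
There are at most $2r\le2\log_2n$ of them, and this bound is attained for every power of two.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:prime}, the left factors of $M$ are the mixers $A=P_1\oplus\dots\oplus P_i\oplus t^m$, with $0\le i\le r$ and $m\in\mathbb Z$.
The corresponding $B\oplus A$ is the conjugate of $R_i$ by $t^m$, and $R_r$ is the conjugate of $R_0$ by a torsion.
The list follows from \eqref{eq:rules} and Theorem~\ref{th:main}.

For sharpness, take $M=a^r\oplus t$ and use $t^{-1}\oplus a=\overline a$.
We have $R_i=a^{r-i}\oplus\overline a\oplus a^{i-1}\oplus t^2$ for $0<i<r$.
The primes of $R_i^{\,p}$ are those of $R_i$, except that the first is $\overline a$ instead of $a$.
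These $2r$ factorisations are distinct.
\end{proof}

\begin{example}
The Malasoma mixer $L$ has two prime factors.
The four matrices found in \cite{RL} are therefore all the linking matrices of its template.
\end{example}

\section{Elementary mixer}

A description of the dynamics up to torsions and symmetries should also be unchanged by a change of section.
This determines the relation that has to be used.

\begin{definition}
A \emph{cyclic mechanism} is a class for the equivalence relation generated by $\sim$ and the operations $M\mapsto M+k$, $M^p$, $\overline M$.
\end{definition}

For a prime $P$, let $[P]=\{t^\alpha\oplus P\oplus t^\beta:\alpha,\beta\in\mathbb Z\}$.
The \emph{word} of the mixer \eqref{eq:factor} is $[P_1]\cdots[P_r]$, taken up to cyclic permutation.
Its mirror image is $[\overline P_1]\cdots[\overline P_r]$.

\begin{theorem}\label{th:word}
Two mixers of size at least two have the same cyclic mechanism if and only if their words are equal or are mirror images.
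\end{theorem}

\begin{proof}
Any product $Q_1\oplus\dots\oplus Q_r$ with $Q_i\in[P_i]$ has the word $[P_1]\cdots[P_r]$.
To see this, normalise the factors from left to right and apply Theorem~\ref{th:prime}.
So the word is unchanged by torsions and by $M\mapsto M^p$.
It is unchanged by $\sim$ according to Corollary~\ref{cor:all}.
It is mirrored by $M\mapsto\overline M$ according to \eqref{eq:rules}.

Conversely, a cyclic permutation of the factors is an equivalence.
We can move any factor to the last position, add a torsion, and move it back.
This inserts an arbitrary torsion between any two factors.
Hence all mixers with the same word have the same cyclic mechanism.
\end{proof}

The word up to mirror image is thus the finest invariant that is independent of the section, the global torsion and the symmetries.
The Malasoma and Burke--Shaw templates compared in \cite{R} both have the word $[a][a]$.
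Both matrices in \eqref{eq:six} have the word $[a][b]$.

For a prime mixer, the mechanism and the cyclic mechanism coincide.
The composite normalised mixers of size four are $a\oplus a$, $\overline a\oplus a$ and their mirror images.
They form a single mechanism, since $(a\oplus a)^p=\overline a\oplus a\oplus t$.
The elementary mixer of \cite{R} is therefore independent of the section up to size five, and \eqref{eq:six} is a smallest counterexample.

Choosing a representative is now elementary.
Sort matrices by the criteria of \cite{R}, the first of which is $\|M\|_\infty$.
Break the remaining ties by comparing entries lexicographically, row by row.
This is a total order, and only finitely many matrices of a given size lie below a given norm.
Every class therefore has a unique minimum.
The lexicographic comparison can also replace the fifth criterion, which answers the question asked in \cite{R} for all sizes.
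To obtain a matrix independent of the section, the minimum must be taken over the cyclic mechanism.

\section{Tables of chaotic mechanisms}

\subsection{Numbers of mechanisms}

\begin{proposition}\label{prop:stamps}
Mechanisms of size $n$ are in bijection with foldings of a strip of $n$ blank stamps, that is, with foldings up to reversal of the heights and of the numbering.
\end{proposition}

\begin{proof}
The operations $M\mapsto M+2$ and $M\mapsto\overline M+1$ keep $\ell$ fixed, and together they reach every value of $\tau_1$.
On $\ell$, the operations $M+k$, $M^p$ and $\overline M$ generate exactly the two reversals.
\end{proof}

The numbers of these foldings are known \cite{Koehler,Legendre}.
Table~\ref{tab:count} compares them with the lists of \cite{R}.

\begin{table}[ht]
\centering
\caption{Numbers of mechanisms and of cyclic mechanisms.}
\label{tab:count}
\medskip
\begin{tabular}{l|cccccccc}
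Size & 2&3&4&5&6&7&8&9\\ \hline
Reported in \cite{R} & 1&2&5&14&38&116&337&1024\\
Mechanisms & 1&2&5&14&38&120&353&1148\\
Cyclic mechanisms & 1&2&5&14&34&120&344&1144
\end{tabular}
\end{table}

For the last row, only the composite mixers of sizes $6$, $8$ and $9$ remain to be examined.
There are $2$, $6$ and $16$ foldings of sizes $2$, $3$ and $4$, and hence $2$, $6$ and $12$ normalised primes.
By Theorem~\ref{th:prime}, there are $24$, $56$ and $36$ composite normalised mixers of sizes $6$, $8$ and $9$.
Write such a mixer as $M=P\oplus B$ with $P$ prime.
We determine when a symmetry fixes $M$ up to torsion.
\begin{itemize}
\item The mirror never does, since it changes the sign of $\tau_2-\tau_1$.
\item If $M^p=M+k$, the trace gives $k=0$.
This is impossible in even size, where the two middle torsions differ.
In size $9$, Lemma~\ref{lem:levi} and the trace show that both factors are fixed, so they belong to $\{b,\overline b\}$.
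\item If $\overline M^{\,p}=M+k$, Lemma~\ref{lem:levi} gives $\overline P^{\,p}=P+k'$.
An even $k'$ would give the first and last strips of $P$ the same height.
An odd $k'$ would make $\overline B$ equal to $B$ up to torsion.
Both are impossible.
\end{itemize}
The composite mixers therefore form $24/4=6$, $56/4=14$ and $(36+4)/4=10$ mechanisms.

We now count their words up to mirror image, using $[\overline a]=[a]$.
In size $6$ there are two, one for each mechanism of size three.
In size $8$ there are five, namely $[a][a][a]$ and one for each of the four prime mechanisms of size four.
In size $9$ the four letters of size three form two mirror pairs.
They give ten cyclic words, two of which equal their mirror image, so there are six classes.
This yields $38-6+2$, $353-14+5$ and $1148-10+6$.

\subsection{Mechanisms missed by concatenation}

Both algorithms in \cite{R} obtain size $n+1$ from windows of $A\oplus B$, where $B$ is a listed mixer of size $n$.
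Such a window meets exactly two copies of $B$.
Let fold $i$ of the window separate these copies.
Then strips $i-j$ and $i+1+j$ are vertical neighbours in the window for every $j\ge0$ for which both exist.
We call a fold with this property a \emph{mirror fold}.
The existence of a mirror fold depends only on the mechanism.

\begin{example}
Stack seven strips from bottom to top in the order $5,6,1,7,2,3,4$.
This satisfies (M1), and the normalised mixer is
\[
\left[\begin{matrix}
0&0&0&0&1&1&0\\
0&1&0&0&1&1&1\\
0&0&0&0&1&1&1\\
0&0&0&1&1&1&1\\
1&1&1&1&2&2&2\\
1&1&1&1&2&3&2\\
0&1&1&1&2&2&2
\end{matrix}\right\rrbracket .
\]
None of the pairs $(1,2)$, $(1,4)$, $(2,5)$, $(4,5)$, $(4,7)$, $(6,7)$ consists of vertical neighbours.
These pairs rule out folds $1$ to $6$ in turn.
This mechanism has no mirror fold, so neither algorithm generates it.
\end{example}

\begin{proposition}
The algorithms of \cite{R} generate at most $3^n n^{O(\log n)}$ mechanisms of size $n$.
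For large $n$, this is a fraction less than $0.9^n$ of all mechanisms.
\end{proposition}

\begin{proof}
An \emph{extension} of a folding of size $m$ adds $j\le m$ strips at one end.
The $i$-th new strip is placed immediately above or below the $i$-th old strip counted from that end.
By (M1), above and below alternate.
An extension is thus determined by the end, the number $j$ and one bit.

Let $\mathcal G$ be the set of foldings obtained from one strip by extensions.
It is closed under both reversals.
It is also closed under taking windows, by induction on the number of extensions.
Indeed, up to reversals, a window of an extension of $Z$ is a window of $Z$ or an extension of such a window.
Likewise, a window of size $|B|+1$ in $A\oplus B$ is, up to reversals, an extension of a window of $B$.
So all generated foldings belong to $\mathcal G$.

Consider a construction of an element of $\mathcal G$ of size $n$.
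Record the position of the initial strip.
For each fold, record whether it starts an extension and, if so, the bit of that extension.
There are at most $n3^{n-1}$ records.
A record determines the extensions made at each end, but not how the two sequences are interleaved.

Divide the construction into phases.
A phase starting at size $m$ contains as many successive extensions as possible that add at most $m/2$ strips in total, followed by one more if any remains.
Each phase except the last multiplies the size by at least $3/2$, so there are $O(\log n)$ phases.
In the first part of a phase, extensions at the two ends insert strips next to disjoint sets of strips, so they commute.
The result is therefore determined by the record and by the intervals of strips present at the beginning and end of the first part of each phase.
This leaves $n^{O(\log n)}$ choices and proves the upper bound.

Closed meanders with $2k$ crossings inject into foldings of size $2k-1$ \cite{Legendre}, and their number has growth rate at least $11.380$ in $k$ \cite{AP}.
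The number of foldings increases with the size, and a mechanism accounts for at most four foldings.
Since $3.37^2<11.380$, there are at least $3.37^n$ mechanisms for large $n$.
Finally, $3/3.37<0.9$.
\end{proof}

A complete list is obtained by generating the permutations that satisfy (M1), applying Proposition~\ref{prop:stamps}, and grouping the results by their words.

\section{Open problem}

Theorem~\ref{th:main} assumes that the correspondence between orbits comes from a conjugacy of the full shifts.
Data provide less than this: many itineraries are pruned, and the orbits may come without symbolic names.
Lemma~\ref{lem:mono} uses both continuity and the density of the available periodic orbits, so it does not apply in that situation.
\emph{Which mixers are related by a bijection of periodic orbits that only preserves periods and linking numbers, and how much pruning can be allowed before the word is lost?}

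\section{Conclusion}

Concatenation gives every mixer a unique prime factorisation.
Linking numbers, together with the symbolic dynamics, determine this factorisation up to a cyclic permutation and a half turn of the section.
This lists all the linking matrices of a template and shows that the four Malasoma matrices are the only ones.
Once torsions and symmetries are disregarded, the cyclic word of prime factors is a complete invariant.
It agrees with the elementary mixer up to five strips and replaces it from six strips on.
The prime factors cannot all be produced from smaller mixers by concatenation and windows, and the complete tables are those of stamp foldings.

\end{document}
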